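\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{define}[thm]{Definition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lacunary coefficients on the polydisc]{Lacunary coefficients of bounded functions on the polydisc and applications}
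\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, each square summable sequence on a product of lacunary sets is interpolated by the Taylor coefficients of a function in the polydisc algebra. This extends theorems of Vinogradov and Fournier for the disc and of Kislyakov for the bidisc. The main step is a Khintchine inequality that holds uniformly over all representing measures. It shows that lacunary $H^2$ series have pluriharmonic majorants. Applications concern coefficient multipliers, measures with gaps, and zero sets.
\end{abstract}

\maketitle

\section{Introduction}

There are two complementary ways of describing the Taylor coefficients of the functions in a given space. One can prove inequalities that the coefficients must satisfy, which amounts to finding multipliers into $\ell^q$. One can also show that no further inequalities hold, by constructing functions with prescribed coefficients. The model result of the first kind is the inequality of R. E. A. C. Paley \cite{P},
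\begin{equation}\label{paley}
\Big(\sum_{j\ge0}|\widehat f(2^j)|^2\Big)^{1/2}\lesssim\|f\|_{H^1(\D)} .
\end{equation}
See \cite{D} for the classical multiplier theory around it, and the work of Bakas, Pott, Rodr\'iguez-L\'opez and Sola \cite{BPRS} for its extension to Hardy--Orlicz spaces. The model result of the second kind is the converse of \eqref{paley}, due to S. A. Vinogradov \cite{V} and J. J. F. Fournier \cite{F74}: every sequence in $\ell^2$ has the form $\{\widehat f(2^j)\}$ with $f$ in the disc algebra.

Paley's inequality extends to the polydisc $\D^d$; see D. M. Oberlin \cite{O}, and also \cite{Ba}. The converse is more delicate. It requires the construction of bounded functions, and the polydisc has no outer functions with prescribed modulus. The purpose of this paper is to prove the converse for all $d$.

\subsection*{Interpolation of lacunary coefficients}
Let $A(\D^d)$ be the algebra of functions that are holomorphic in $\D^d$ and continuous on its closure. A \emph{Paley set} is a subset of $\N_0$ with a bounded number of elements in each interval $[2^j,2^{j+1})$. Throughout,
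\[
\Gamma=\Gamma_1\times\dots\times\Gamma_d
\]
is a product of Paley sets. The main example is $\{(2^{j_1},\dots,2^{j_d})\}$.

\begin{thm}\label{main}
Let $d\in\N$. For every $a\in\ell^2(\Gamma)$ there exists $f\in A(\D^d)$ such that
\[
\widehat f(n)=a_n\quad(n\in\Gamma),\qquad \|f\|_\infty\le C_\Gamma\|a\|_{\ell^2}.
\]
\end{thm}

The case $d=2$ goes back to S. V. Kislyakov \cite{K}; see also J. Bourgain \cite{Bo85}. We know of no published proof for any $d\ge3$. The closest results in higher dimensions are multiplier estimates with a loss that grows with the degree \cite{K,DMP}, and Fournier's multiplier theorem for sets of frequencies that are totally ordered by the positive cone \cite{F69}.

\subsection*{Multipliers and Paley-type inequalities}
A sequence $\lambda$ is a multiplier from $A(\D^d)$ to $\ell^q$ if $\{\lambda_n\widehat f(n)\}\in\ell^q(\N_0^d)$ for all $f\in A(\D^d)$. Theorem \ref{main} and the converse of H\"older's inequality give the following characterisation.

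\begin{corollary}\label{cor:mult}
Let $0<q<2$. A sequence $\lambda$ supported on $\Gamma$ is a multiplier from $A(\D^d)$, or from $H^\infty(\D^d)$, to $\ell^q$ if, and only if, $\lambda\in\ell^{2q/(2-q)}$.
\end{corollary}

The dual form of Theorem \ref{main} is a Paley-type inequality in which the spectrum is restricted in only one of the $2^d$ orthants.

\begin{corollary}\label{cor:meas}
Let $\mu$ be a complex measure on $\T^d$ with $\widehat\mu=0$ on $\N_0^d\setminus\Gamma$. Then
\[
\Big(\sum_{n\in\Gamma}|\widehat\mu(n)|^2\Big)^{1/2}\le C_\Gamma\|\mu\|.
\]
\end{corollary}

\subsection*{Pluriharmonic majorants}
We deduce Theorem \ref{main} from a stronger statement. It says that lacunary series belong to all the Hardy spaces of G. Lumer \cite{L}, and so supplies a substitute for outer functions.

\begin{thm}\label{lumer}
Let $d\in\N$ and $1\le p<\infty$. If $F(z)=\sum_{n\in\Gamma}a_nz^n$ with $a\in\ell^2(\Gamma)$, then there exists a holomorphic function $h$ on $\D^d$ such that
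\[
|F|^p\le\Re h\quad\text{on }\D^d,\qquad 0\le h(0)\le C_{\Gamma,p}\|a\|_{\ell^2}^p .
\]
If $F$ is a polynomial, $h$ may be taken to be a polynomial.
\end{thm}

In particular, $F$ has the same zeros as the bounded function $F/(1+h)$. For $d\ge2$, a general element of $H^2(\D^d)$ need not share its zeros with any bounded function \cite[Chapter 4]{R}.

\begin{rmk}
For $d\le2$, Kislyakov \cite{K} also showed that every sequence in $\ell^2(\N_0^d)$ is dominated by the moduli of the coefficients of some $f\in A(\D^d)$. We do not extend that theorem here. Theorem \ref{lumer} really needs the product structure of $\Gamma$. The polynomial $n^{-1/2}\sum_{j=1}^n z_1^{2^{n+1}-2^j}z_2^{2^j}$ has at most one frequency in each dyadic rectangle, but its restriction to the diagonal has $H^2$ norm $\sqrt n$.
\end{rmk}

By duality, Theorem \ref{lumer} is a Khintchine inequality for arbitrary representing measures. We prove it by induction on $d$, examining a measure and a polynomial for which the constant is extremal. If this constant is large, the measure lives on sets that are negligible for every proper subset of the directions. Analytic functions that peak on such sets force the polynomial to be nearly a martingale along a chain of boxes of frequencies. A longest chain of this kind can then be lengthened, which is a contradiction.

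Several tools are borrowed. The setting is that of Hardy martingales \cite{Gar}. Our use of functions with values in a sector follows Kolmogorov's proof of the weak-type inequality and the analytic cut-offs of \cite{Bo84}. The estimate in \S\ref{ss:bilinear} is a variant of M. I. Gordin's martingale approximation \cite{Go}.

\subsection*{Organisation of the paper}
Section \ref{s:background} introduces the martingale model and states the Khintchine inequality, Theorem \ref{model}. Section \ref{s:transfer} derives the results above from it. Sections \ref{s:thin}--\ref{s:chain} contain the three ingredients of its proof, and Section \ref{s:end} combines them.

\section{Notation and Background}\label{s:background}

Constants $c,C>0$, and those implicit in $\lesssim$, may depend on $d$ and on the exponents in use. Other dependence is shown by subscripts.

\subsection{The martingale model}
Fix $N\in\N$. Write $[N]=\{1,\dots,N\}$ and $D=\{1,\dots,d\}$, and call the elements of $D$ \emph{directions}. Let $X=(\T^N)^d$, with variables $x^\ell_j$ ($\ell\in D$, $j\in[N]$). In direction $\ell$, the variable $x^\ell_i$ \emph{precedes} $x^\ell_j$ if $i<j$.

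The characters of $X$ are indexed by $\nu=(\nu^1,\dots,\nu^d)\in(\Z^N)^d$. We order $\Z^N$ by the sign of the last non-zero entry. For $V\subseteq D$ define the closed algebras
\begin{align*}
\cA_V&=\{f\in C(X):\widehat f(\nu)\ne0\ \Rightarrow\ \nu^\ell\ge0\text{ for all }\ell\in V\},\\
\cI_V&=\{f\in C(X):\widehat f(\nu)\ne0\ \Rightarrow\ \nu^\ell>0\text{ for all }\ell\in V\}.
\end{align*}
Let $P_V$ denote the Haar average over all variables in the directions of $V$. It is multiplicative on $\cA_V$. By polynomial approximation, if $\phi$ is holomorphic on a convex open set containing the range of $f\in\cA_V$, then $\phi(f)\in\cA_V$ and $P_V\phi(f)=\phi(P_Vf)$. If $f\in\cA_V$ and $P_Vf=0$, then
\begin{equation}\label{pieces}
f=\sum_{\emptyset\ne U\subseteq V}f^{[U]},\qquad f^{[U]}=P_{V\setminus U}\prod_{\ell\in U}(1-P_{\{\ell\}})f\in\cI_U ,
\end{equation}
and $f^{[U]}$ depends on no variable in the directions of $V\setminus U$.

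A \emph{box} is a product $R\subseteq[N]^d$ of intervals. Its \emph{variables} are the $x^\ell_j$ with $j$ in its $\ell$th side. It is \emph{degenerate} if some side is a single point. A box \emph{precedes} another in direction $\ell$ if its $\ell$th side lies strictly to the left of the other's. Two boxes \emph{cross} if each precedes the other in some direction. A sequence of boxes is a \emph{chain} if each precedes the next in all directions. It is \emph{monotone} if it is increasing, in this sense, in direction $1$, and is increasing or decreasing in each other direction.

A \emph{chaos} is a function
\[
F=\sum_{\bj\in[N]^d}a_\bj\,x^1_{j_1}\cdots x^d_{j_d}.
\]
For $S\subseteq[N]^d$ let $F_S$ be the sum over $\bj\in S$, and call $\omega_F(S)=\sum_{\bj\in S}|a_\bj|^2$ the \emph{mass} of $S$. We say that $F$ is \emph{supported} in $S$ if $F=F_S$, and \emph{normalised} if its total mass is at most $1$.

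\subsection{Representing measures}
A probability measure $m$ on $X$ is \emph{representing} if $\int f\dd m=P_Df$ for all $f\in\cA_D$. Its marginal on any set of directions is again representing. The definition also makes sense on the torus formed by the variables of a box. A representing measure there extends to one on $X$ on taking its product with Haar measure.

\begin{thm}\label{model}
For all $d\in\N$ and $p<\infty$ there is a constant $C_{d,p}$, independent of $N$, such that $\|F\|_{L^p(m)}\le C_{d,p}$ for every normalised chaos $F$ and every representing measure $m$.
\end{thm}

We need the standard duality between representing measures and majorants \cite[Chapter II]{Gam}, with parameters. It will also be applied to the variables of a box, and to fewer directions.

\begin{lemma}\label{dual}
Let $Y$ be a compact metric space, $0\le\Phi\in C(X\times Y)$ and $A\in C(Y)$. Suppose that $\int\Phi(\cdot,y)\dd m<A(y)$ for all $y$ and all representing $m$. Then there is $q\in C(X\times Y)$ with
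\[
q(\cdot,y)\in\cA_D,\qquad \Re q>\Phi,\qquad P_Dq=A .
\]
Moreover, for every $B>0$ there is $G\in C(X\times Y)$ with
\begin{equation}\label{trunc}
G(\cdot,y)\in\cA_D,\quad P_DG=0,\quad |G|\le2B,\quad \Phi-\Phi^2/B\le A+\Re G .
\end{equation}
\end{lemma}

\begin{proof}
Fix $y$. Suppose that the space $\{\Re f:f\in\cA_D,\ P_Df=0\}$ does not meet the open convex set $\{u\in C(X):u>\Phi(\cdot,y)-A(y)\}$. Separating them gives a representing measure with $\int\Phi(\cdot,y)\dd m\ge A(y)$, a contradiction. So there is $f_y$ in this space with $A(y)+\Re f_y>\Phi(\cdot,y)$. The same $f_y$ works for nearby parameters, and a partition of unity gives $q$.

Next, $q_B=Bq/(B+q)$ satisfies $|q_B|\le B$, $0<P_Dq_B\le A$ and $\Re q_B\ge B\Phi/(B+\Phi)\ge\Phi-\Phi^2/B$. Take $G=q_B-P_Dq_B$.
\end{proof}

We also use the maximal inequality of F. M\'oricz \cite[Theorem 1]{M}. Let $p>2$ and $w_k\ge0$. If $\|\sum_{k\in I}f_k\|_{L^p}^2\le\sum_{k\in I}w_k$ for every interval $I\subseteq[n]$, then
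\begin{equation}\label{moricz}
\Big\|\max_I\Big|\sum_{k\in I}f_k\Big|\Big\|_{L^p}^2\le C_p\sum_{k=1}^nw_k .
\end{equation}

\section{Proofs of Theorems \ref{main} and \ref{lumer}}\label{s:transfer}

In this section we assume Theorem \ref{model}.

\subsection{Proof of Theorem \ref{lumer}}
By Montel's theorem we may assume that $F$ is a polynomial with $\|a\|_{\ell^2}\le1$. Each Paley set is contained in the union of $\{0\}$ and finitely many sequences with ratio at least $3$. Splitting $F$, and dropping the variables on which a piece does not depend, we may assume that $\Gamma_\ell=\{n^\ell_1,n_2^\ell,\dots\}$ with $n^\ell_{j+1}\ge3n^\ell_j>0$.

Let $\widetilde F$ be the chaos with the same coefficients as $F$. Theorem \ref{model} and Lemma \ref{dual} give $q\in\cA_D$ with $\Re q\ge|2^d\widetilde F|^p$ and $0<P_Dq\lesssim1$. Let $\widetilde q$ be the convolution of $q$ with the Riesz product $\prod_{\ell,j}(1+\Re x^\ell_j)$. By Jensen's inequality, $\Re\widetilde q\ge|\widetilde F|^p$.

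The frequencies of $\widetilde q$ have entries in $\{0,\pm1\}$, and for these $\nu^\ell>0$ implies $\sum_j\nu^\ell_jn^\ell_j>0$. Hence the substitution $x^\ell_j=z_\ell^{n^\ell_j}$ turns $\widetilde q$ into an analytic polynomial $h$ with $h(0)=P_Dq$ and $|F|^p\le\Re h$ on $\T^d$. The inequality extends to $\D^d$ because $|F|^p-\Re h$ is plurisubharmonic. \qed

\subsection{Proof of Theorem \ref{main} and Corollary \ref{cor:meas}}
Let $F$ be a polynomial with spectrum in $\Gamma$ and $\|F\|_{H^2}\le1$. Theorem \ref{lumer} with $p=4$ shows that $\|F\|_{H^4}\le C_\Gamma$. Let $h$ be the majorant for $p=1$ and put $\phi=1/(1+\eps h)$. Then $F\phi\in A(\D^d)$, $|F\phi|\le1/\eps$ and $|\phi|\le1$. Also
\[
\|1-\phi\|_{H^4}^4\le4\|1-\phi\|_{H^2}^2\le8(1-\phi(0))\le8\eps h(0).
\]
Thus $\|F-F\phi\|_{H^2}\le1/4$ for some $\eps$ depending only on $\Gamma$. It follows that every element of the unit ball of $\ell^2(\Gamma)$ is within $1/2$ of $\widehat f|_\Gamma$ for some $f\in A(\D^d)$ with $\|f\|_\infty\le1/\eps$. Iterating on the error proves Theorem \ref{main}.

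For Corollary \ref{cor:meas}, let $f$ interpolate a finitely supported $a$. Then
\[
\Big|\sum_{n\in\Gamma}\overline{a_n}\,\widehat\mu(n)\Big|=\lim_{r\to1}\Big|\int\overline{f(rz)}\dd\mu(z)\Big|\le C_\Gamma\|a\|_{\ell^2}\|\mu\|. \qed
\]

\section{Thin sets}\label{s:thin}

The rest of the paper proves Theorem \ref{model}, by induction on $d$. For $d=1$ the only representing measure is Haar measure, and the theorem is Khintchine's inequality. Let $d\ge2$ and assume the theorem in all lower dimensions.

From now on $m$ is a representing measure and $\|\cdot\|_p$ is the norm of $L^p(m)$. Let $M_p$ be the maximum of $\|F\|_p$ over all such $m$ and all normalised $F$, for the given $N$. Put
\[
\Lambda=M_2^2\ge1 .
\]
The phrase \emph{for large $\Lambda$} refers to a threshold that depends only on $d$ and the parameters named, and not on $N$, $m$ or the chaos. The notation $o(\cdot)$ refers to $\Lambda\to\infty$ with the same uniformity.

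For normalised $F$, the induction hypothesis and Minkowski's inequality give, for all $p<\infty$,
\begin{equation}\label{lower}
\|F_R\|_p\lesssim\omega_F(R)^{1/2}\ \text{ if $R$ is degenerate},\qquad \|\Omega_F\|_p\lesssim1,
\end{equation}
where $\Omega_F=1+\sum_{\emptyset\ne V\subsetneq D}P_V|F|^2$.

\begin{define}
Let $\emptyset\ne V\subseteq D$. A \emph{$V$-gauge} is a function $g\in\cI_V$ with $|\Im g|\le2$. A \emph{weak $V$-gauge} is a function $g\in\cA_V$ with $P_Vg=0$ and $|\Im g|\le2$. A Borel set $E\subseteq X$ is \emph{(weakly) $(V,T)$-thin on the box $R$} if $|g|\ge T$ on $E$ for some (weak) $V$-gauge $g$ that depends only on the variables of $R$. It is \emph{$T$-singular on $R$} if it is $(V,T)$-thin on $R$ for all $\emptyset\ne V\subsetneq D$.
\end{define}

On the strip $|\Im z|\le2$, the function $\varphi(z)=\cosh(z/4)$ satisfies $|\arg\varphi|\le1/2$, $\Re\varphi\ge7/8$ and $\Re\varphi\approx|\varphi|\approx e^{|z|/4}$. Therefore
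\[
\Theta(z,w)=\frac12\log\frac{\varphi(z)\varphi(w)}{\varphi(z)+\varphi(w)-1}
\]
is holomorphic near the product of two such strips, vanishes when $zw=0$, and satisfies
\begin{equation}\label{theta}
|\Im\Theta|\le2,\qquad \Re\Theta(z,w)\ge\tfrac18\min(|z|,|w|)-C .
\end{equation}

\begin{lemma}\label{calc}
\begin{enumerate}[(a)]
\item A union of $s$ sets that are $(V,T)$-thin on $R$ is $(V,T/(8s)-C)$-thin on $R$.
\item Let $g$ be a $U$-gauge and $h$ a $V$-gauge, with $U\cap V=\emptyset$, both depending only on the variables of $R$. Suppose that in each direction of $U$ the variables on which $h$ depends precede those on which $g$ depends, and that the reverse holds in each direction of $V$. Then $\{\min(|g|,|h|)\ge T\}$ is $(U\cup V,T/8-C)$-thin on $R$.
\item If $E$ is $(D,T)$-thin on each box of a chain of length $s\ge1$, then $m(E)\le(Ce^{-T/4})^s$.
\item Let $R_1,\dots,R_{|V|}\subseteq R$, each box preceding the next in all directions of $V$. If $E$ is weakly $(U,T)$-thin on each $R_i$ for all $\emptyset\ne U\subseteq V$, then $E$ is $(V,cT-C)$-thin on $R$.
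\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the gauge $s^{-1}\sum_i\Theta(g_i,g_i)$.

(b) The hypothesis gives $g^ih^j\in\cI_{U\cup V}$ for $i,j\ge1$. The function $\Theta(g,h)$ is a uniform limit of combinations of these products. Now use \eqref{theta}.

(c) Let $g_1,\dots,g_s$ be the gauges. The product of $\varphi(g_i)-1$ with a continuous function of the variables of the earlier boxes lies in $\cI_D$. Removing the factors one at a time, starting with the last, we get $\int\prod_i\Re\varphi(g_i)\dd m=1$.

(d) We use induction on $|V|$. Let $g$ be the weak $V$-gauge on the last box, and decompose it as in \eqref{pieces}. Each $g_U=2^{-d}g^{[U]}$ is a $U$-gauge, and $E$ is covered by the sets $E_U=E\cap\{|g_U|\ge4^{-d}T\}$. The set $E_V$ is already thin. If $U\ne V$, the earlier boxes provide a $(V\setminus U)$-gauge $h$ with $|h|\ge cT-C$ on $E$. Since $g_U$ depends on no variable in the directions of $V\setminus U$, part (b) applies to $g_U$ and $h$. Conclude by (a).
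\end{proof}

\begin{lemma}\label{large}
Let $F$ be a normalised chaos supported in $R$, and let $K,r\ge1$. The set $\{|F|^2\ge K\Omega_F\}$ is weakly $(V,r\log K-C_r)$-thin on $R$ for all $\emptyset\ne V\subsetneq D$. The set $\{|F|^2\ge K\Lambda\}$ is weakly $(D,\log K-1)$-thin on $R$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{dual} to the variables of $R$ in the directions of $V$, with the other variables of $R$ as parameters, and to $\Phi=(|F|^2/(1+P_V|F|^2))^r$. By the induction hypothesis we may take $A$ to be a constant depending on $r$. The required weak gauge is $\log(q/A)$. For the second statement take $\Phi=|F|^2/\Lambda$ and $A=2$.
\end{proof}

\begin{lemma}\label{mono}
Let $R_1,\dots,R_s\subseteq R$ be a monotone sequence with $s\ge2d$, and let $F$ be normalised. Put $E_K=\{\min_i|F_{R_i}|\ge K\}$, and let $K,r\ge1$.
\begin{enumerate}[(a)]
\item If the sequence is not a chain, then $m(E_K)\lesssim_{r,s}K^{-r}$.
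\item If it is a chain, then $E_K$ is the union of a set of measure $O_{r,s}(K^{-r})$ and a $(c\log K-C)$-singular set on $R$. Moreover, $m(E_{K\sqrt\Lambda})\lesssim_{r,s}K^{-r}+K^{-cs}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Discard the points where $\Omega_{F_{R_i}}>K$ for some $i$. By \eqref{lower}, they form a set of measure $O_{r,s}(K^{-r})$. The first part of Lemma \ref{large} applies on each $R_i$ to what remains of $E_K$.

In case (a), let $V$ be the set of directions in which the sequence increases. By Lemma \ref{calc}(d), the last $d$ boxes give a $V$-gauge, and the first $d$ boxes in reverse order give a $(D\setminus V)$-gauge. Both have modulus at least $cr\log K-C_r$ on our set. Apply Lemma \ref{calc}(b) and (c), and recall that $r$ is arbitrary.

In case (b), the first claim follows from Lemma \ref{calc}(d). For the second, both parts of Lemma \ref{large} apply to what remains of $E_{K\sqrt\Lambda}$. This set is therefore $(D,c\log K-C)$-thin on the hull of any $d$ consecutive boxes. Apply Lemma \ref{calc}(c) to $\lfloor s/d\rfloor$ such hulls.
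\end{proof}

\section{Estimates at a fixed scale}\label{s:fixed}

Given one or two normalised chaoses supported in a box, we can cut each side of the box into $O(n)$ intervals so that every \emph{strip} is degenerate or has mass at most $1/n$ for each chaos. Here a strip is the part of the box where one coordinate lies in one of the intervals. We call this an \emph{$n$-grid}, and call the products of its intervals \emph{cells}.

\begin{lemma}\label{grid}
Let $F$ be normalised, fix an $n$-grid, and let $s\in\N$. There is a function $Z\ge0$ such that
\[
\|Z\|_p\lesssim_s M_p\,n^{1/p-1/2}+C_{n,p}\qquad(p>2),
\]
with the following property. At every point where $|F|>Z$, there is a monotone sequence of $s$ cells $R_i$ with $|F_{R_i}|\ge c_n|F|$ at that point.
\end{lemma}

\begin{proof}
Let $Z=C_s\max_\Pi|F_\Pi|$, where $\Pi$ runs over the intersections of one or more strips. The non-degenerate $\Pi$ satisfy $\sum\omega_F(\Pi)^{p/2}\le2^dn^{1-p/2}$. Together with \eqref{lower}, this gives the bound for $Z$.

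Fix a point, and call a cell $R$ large if $|F_R|\ge|F|/(2L)$, where $L$ is the number of cells. Take a maximal family of large cells, no two of which lie in a common strip. If it has at least $s^{2^d}$ members, repeated use of the Erd\H os--Szekeres theorem \cite{ES} gives a monotone sequence of length $s$. Otherwise all large cells lie in a union $S$ of at most $ds^{2^d}$ strips. Then $|F|\le2|F_S|\le Z$ by inclusion--exclusion.
\end{proof}

\begin{lemma}\label{moments}
\begin{enumerate}[(a)]
\item $M_p\lesssim\sqrt\Lambda$ for every $p<\infty$.
\item Let $\eps,T>0$, let $\Lambda$ be large, and let $F$ be normalised and supported in $R$. Outside a set of measure $\eps$, the set $\{|F|\ge\eps\sqrt\Lambda\}$ is $T$-singular on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p>2$. By Lemma \ref{mono} we can choose $s=s(p)$ so that $\|\min_i|F_{R_i}|\|_p\lesssim\sqrt\Lambda$ for every monotone sequence of length $s$. Lemma \ref{grid} then gives $M_p\le C_pn^{1/p-1/2}M_p+C_{n,p}\sqrt\Lambda$. Since $M_p$ is finite, it suffices to take $n$ large.

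(b) Take $s=2d$. By (a), we can fix $n$ so that $m(Z\ge\eps\sqrt\Lambda)\le\eps/2$ for large $\Lambda$. The rest of our set is covered by $O_n(1)$ sets $E_K$ from Lemma \ref{mono}, with $K=c_n\eps\sqrt\Lambda$. Apply that lemma and Lemma \ref{calc}(a).
\end{proof}

By part (a), Theorem \ref{model} will follow once we show that $\Lambda$ is bounded.

\begin{lemma}\label{orth}
Let $F,F'$ be normalised and supported in boxes $R,R'$.
\begin{enumerate}[(a)]
\item If $R$ and $R'$ cross, then $\|FF'\|_2=o(\Lambda)$.
\item If $R$ and $R'$ are disjoint, then $\int\overline FF'\dd m=o(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{moments}(a), it suffices to show that $m(\min(|F|,|F'|)\ge\eps\sqrt\Lambda)=o(1)$ for each $\eps>0$. If the sides of $R$ and $R'$ are disjoint in every direction, this follows from Lemma \ref{moments}(b) and Lemma \ref{calc}(b),(c).

In general, take a common $n$-grid and apply Lemma \ref{grid} to $F$ and to $F'$, with $s=d+1$. The set where one of the two functions $Z$ is at least $\eps\sqrt\Lambda$ has measure $O_\eps(1/n)+o(1)$. A given cell shares a strip with at most $d$ members of a monotone sequence. So at each other point of our set there are cells $Q,Q'$ with no common strip and $|F_Q|,|F'_{Q'}|\ge c_n\eps\sqrt\Lambda$. The first case applies to each of the $O_n(1)$ pairs $Q\cap R$, $Q'\cap R'$. Let $\Lambda\to\infty$ and then $n\to\infty$.

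(b) We may assume that the set $V$ of directions in which $R$ precedes $R'$ is non-empty, and we use downward induction on $|V|$. If $V=D$, then $\overline FF'\in\cI_D$ and the integral vanishes.

Otherwise take $\ell\notin V$. Let $F_i,F'_i$ be the parts of $F,F'$ in the $i$th strip, in direction $\ell$, of a common $n$-grid. Then $\int\overline{F_i}F'_j\dd m=o(\Lambda)$ for $i\neq j$: by induction if $i<j$, and by (a) if $i>j$. For the diagonal, expand
\[
\Big\|\sum_i|F_iF_i'|\Big\|_2^2\le\sum_i\|F_iF'_i\|_2^2+2\sum_{i>j}\|F_iF'_j\|_2\|F_jF'_i\|_2 .
\]
By \eqref{lower}, Lemma \ref{moments}(a) and part (a), this is at most $C\Lambda^2/n+o(\Lambda^2)$. Since $n$ is arbitrary, (b) follows.
\end{proof}

The next lemma shows that a nearly extremal box contains long chains of boxes that are singular with probability close to $1$.

\begin{lemma}\label{good}
Let $0<\eps<1/100$, $T>0$ and $k\in\N$, and let $\Lambda$ be large. Suppose that $\|F_R\|_2^2\ge(1-\eps)\Lambda\,\omega_F(R)>0$. Then $R$ contains a chain of $k$ boxes, on each of which there is a $T$-singular set of measure at least $1-15\eps$.
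\end{lemma}

\begin{proof}
Assume that $F=F_R$ has mass $1$. We choose $s=s(\eps)$ large below, and take an $n$-grid with $n$ large in terms of $k$ and $s$. By Lemma \ref{orth}(b), the sum of $\|F_Q\|_2^2$ over the cells is at least $(1-2\eps)\Lambda$. Each term is at most $\Lambda\omega_F(Q)$. Hence the cells with
\[
\|F_Q\|_2^2\ge(1-4\eps)\Lambda\,\omega_F(Q)>0
\]
have total mass at least $1/2$. By \eqref{lower} they are not degenerate, so every strip containing one of them has mass at most $1/n$. Thus we can find $n/(2d)$ of them with no two in a common strip, and among these a monotone sequence $Q_1,\dots,Q_{ks}$.

Put $\Phi_i=|F_{Q_i}|^2/(\Lambda\omega_F(Q_i))$. Then $\int\Phi_i\dd m\ge1-4\eps$ and $\|\Phi_i\|_2\lesssim1$, so $m(\Phi_i>1/2)\ge c$. If the sequence were not a chain, any two of its boxes would cross. By Lemma \ref{orth}(a), the sets $\{\Phi_i>1/2\}$ would then have pairwise intersections of measure $o(1)$, which is impossible for $s>2/c$. So the sequence is a chain.

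It remains to find a singular set on the hull of each run of $s$ consecutive boxes, say $Q_1,\dots,Q_s$. Choose $B\approx1/\eps$ with $\int\Phi_i^2\dd m\le\eps B$. Let $G_i$ be given by \eqref{trunc}, in the variables of $Q_i$, with $A=1+\eps$. For $i<j$, the function $G_j^{[U]}\overline{G_i^{[U]}}$ lies in $\cI_U$ and involves only the directions in $U$. It therefore has integral zero. So $G=s^{-1}\sum G_i$ satisfies $\|G\|_2\lesssim Bs^{-1/2}$, and $\|G\|_2\le\eps$ for large $s$.

The function
\[
1+\eps+|G|-\frac1s\sum_{i=1}^s(\Phi_i-\Phi_i^2/B)
\]
is non-negative and has integral at most $7\eps$. It is at least $1/2$ where $\max_i\Phi_i\le1/2$. Hence $m(\max_i\Phi_i>1/2)\ge1-14\eps$. Lemma \ref{moments}(b) and Lemma \ref{calc}(a) complete the proof.
\end{proof}

\section{An estimate along chains}\label{s:chain}

Let $Q_1,\dots,Q_n$ be a chain whose sides partition $[N]$ in each direction. We say that the variables of $Q_k$ have \emph{time} $k$. An index $\bj$ then has $d$ times, namely those of $x^1_{j_1},\dots,x^d_{j_d}$. The largest is its \emph{entry time}, and the largest minus the smallest is its \emph{spread}.

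\begin{proposition}\label{chain}
For every $0<\eta<1$ there is $T$ such that the following holds for large $\Lambda$, uniformly in $n$. Suppose that on each $Q_k$ there is a $T$-singular set $E_k$ with $m(E_k)\ge1-\eta$. Let $F,F'$ be normalised, with $F'$ supported on the indices of spread at least $d$. Then
\[
\Big|\int F\overline{F'}\dd m\Big|\le C\eta^{3/5}\Lambda .
\]
\end{proposition}

What matters is that the exponent exceeds $1/2$. The proof occupies the whole section.

Splitting each chaos into $d$ parts, we may assume that the entry time is attained in one fixed direction for all indices of $F$, and in one fixed direction for all indices of $F'$. Let $\xi_k,\xi'_k$ be the parts of $F,F'$ with entry time $k$, and let $\omega_k$ be the sum of their masses.

\subsection{Selected times}
Let $\cF_k$ be the $\sigma$-algebra generated by the variables of time at most $k$. Conditional expectations are taken with respect to $m$. Put $\psi_k^\ell=1-1/\varphi(g)$, where $g$ is a $(D\setminus\{\ell\})$-gauge for $E_k$ on $Q_k$. Then $\psi^\ell_k\in\cI_{D\setminus\{\ell\}}$ and $|1-\psi^\ell_k|\le2$. For large $T$, we also have $|1-\psi_k^\ell|\le1/10$ on $E_k$.

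Suppose that every frequency $\nu$ of $G\in C(X)$ has these two properties: the restriction of $\nu^\ell$ to times $>k$ is positive, and for $\ell'\ne\ell$ the restriction of $\nu^{\ell'}$ to times $\ge k$ is non-negative. Then $G\psi_k^\ell v\in\cI_D$ for every continuous function $v$ of the variables of time $<k$. Hence
\begin{equation}\label{shield}
\E[G\psi^\ell_k\mid\cF_{k-1}]=0 .
\end{equation}

Let $u_k$ be the indicator of the event $\{m(E_k\mid\cF_{k-1})\ge0.99\}$, and call $k$ \emph{selected} if $u_k=1$. Then $u_k$ is $\cF_{k-1}$-measurable, $m(u_k=0)\le100\eta$, and
\begin{equation}\label{contract}
\E[\,|1-\psi^\ell_k|^2\mid\cF_{k-1}]\le1/16\qquad\text{on }\{u_k=1\}.
\end{equation}

\subsection{A random dyadic decomposition}
There is a partition of $[0,1)$ into consecutive dyadic intervals $J_1,\dots,J_n$ such that
\begin{equation}\label{clock}
|J_k|\gtrsim\sum_j2^{-|j-k|}\omega_j .
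\end{equation}
This is the Gilbert--Moore construction \cite{GM}. Place consecutive intervals of lengths $\frac17(\frac1n+\sum_j2^{-|j-k|}\omega_j)$ in $[0,1)$. Each contains a dyadic interval at least a quarter as long. These are the leaves of a binary tree, and suppressing the vertices with only one child can only lengthen them.

Call the $J_k$ \emph{atoms}, and call a dyadic interval a \emph{node} if it contains an atom. We write $k\in W$ when $J_k\subseteq W$. For a node $W$, let $\eps_W$ be the least number such that the atoms of $W$ with length at most $\eps_W|W|$ cover at least half of $W$. Let $\theta^W_k$ be the probability weights on these atoms that are proportional to length, with $\theta_k^W=0$ for the other atoms. The atoms of length at least $\eps_W|W|$ also cover half of $W$. Therefore
\begin{equation}\label{median}
\sum_k(\theta_k^W)^2\le2\eps_W,\qquad
\sum_W|W|\eps_W^{1/4}\le2\sum_k|J_k|\sum_{W\ni k}\Big(\frac{|J_k|}{|W|}\Big)^{1/4}\lesssim1 .
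\end{equation}

Put $\rho_W=\sum_k\theta^W_ku_k$. Let $\vartheta$ be uniform on $(0,1/2)$ and independent of everything else. Unconditional expectations $\E$ will include $\vartheta$. A node $I$ is \emph{stopped} if it is a right child and its sibling $I^-$ satisfies $\rho_{I^-}<\vartheta$. The \emph{leaves} are the maximal stopped nodes, together with the atoms that lie in no stopped node. They partition $[0,1)$.

A time $k$ is \emph{bad} at the point $x$ if $u_k=0$, or $x\notin E_k$, or $J_k$ lies in a stopped node. Unselected atoms fill at least $1/8$ of the parent of any stopped node. Hence
\begin{equation}\label{bad}
\beta:=\sum_{k\text{ bad}}|J_k|\qquad\text{satisfies}\qquad\E\beta\lesssim\eta .
\end{equation}

For a set $I$ of consecutive times, let $O(I)$ be the maximum of $|\sum_{k\in I'}\xi_k|$ over intervals $I'\subseteq I$. Estimates for $F$ apply equally to $F'$, for which we use primes.

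Although the leaves are random, $O(I)$ is on average no larger on them than on fixed intervals.

\begin{lemma}\label{leaves}
$\displaystyle\E\sum_{I\text{ leaf}}|I|^{-4}O(I)^{10}\lesssim\Lambda^5$.
\end{lemma}

\begin{proof}
By Lemma \ref{moments}(a) and \eqref{clock}, the sum over all atoms satisfies this bound. So we consider the maximal stopped nodes. For a right child $I$, the probability in $\vartheta$ of being a maximal stopped node is
\[
\kappa_I=2\Big(\min\big\{\tfrac12,\ \rho_{\widetilde I^-}:\widetilde I\supsetneq I\text{ a right child}\big\}-\rho_{I^-}\Big)_+ ,
\]
and $\sum_{I\ni k}\kappa_I\le1$ for each $k$. Let $W=W(I)$ be the sibling of the smallest such $\widetilde I$. If there is none, put $W=\emptyset$ and $\eps_W=0$. The intervals $W,I^-,I$ are consecutive. Call the times in $W\cup I^-$ \emph{recent} and the earlier times \emph{old}. If $W=\emptyset$, there are no old times.

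\emph{Indices with a recent time.} Let $\omega^{\rm rec}_I$ be the mass of the indices that enter in $I$ and have a recent time. The siblings of the right children that contain a given atom are disjoint. So each index is counted for at most $2d$ nodes $I$. Also $\omega_I^{\rm rec}\lesssim|I|$. By Lemma \ref{moments}(a) and \eqref{moricz}, the contribution of these indices is at most $C\Lambda^5\sum_I\omega^{\rm rec}_I\lesssim\Lambda^5$.

\emph{The other indices.} Their sum is $\sum_{V\ne\emptyset}F_{I,V}$, where $F_{I,V}$ collects the indices whose times lie in $I$ in the directions of $V$ and are old in the other directions. Let $\widetilde O(I)$ be the analogue of $O(I)$ for this sum, and put $\Phi_I=\widetilde O(I)^{10}/(\Lambda|I|)^5$. Then $\|\Phi_I\|_2\lesssim1$, and we must prove that
\begin{equation}\label{goal}
\sum_I|I|\int\kappa_I\Phi_I\dd m\lesssim1 .
\end{equation}

Treat the old variables as parameters. Apply Lemma \ref{moments}(a) for $V=D$, the induction hypothesis for $V\ne D$, and \eqref{moricz}. They show that the integral of $\Phi_I$ against any representing measure in the variables with time in $I$ is less than
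\[
A_I=C+C\sum_{\emptyset\ne V\subsetneq D}\big(|I|^{-1}P_V|F_{I,V}|^2\big)^5 .
\]
Let $G$ be the function in \eqref{trunc}. We claim that
\begin{equation}\label{mix}
\Big|\int\kappa_IG\dd m\Big|\lesssim B(\eps_W+\eps_{I^-})^{1/2}.
\end{equation}

Regard $\kappa_I$ as a function of the $u_k$. Set $u_k$ to zero at all recent times, and then restore the true values one at a time, in increasing order of $k$. This gives
\[
\kappa_I=\kappa^0+\sum_{k\text{ recent}}c_k,\qquad |c_k|\le2u_k(\theta^W_k+\theta^{I^-}_k),
\]
where $c_k$ is $\cF_{k-1}$-measurable. If $W\ne\emptyset$, then $\kappa^0=0$. If $W=\emptyset$, then $\kappa^0=1$ and $\int G\dd m=0$. So $\kappa^0$ does not contribute.

Decompose $G$ as in \eqref{pieces}, averaging only over the variables with time in $I$. Fix a piece $G^{[U]}$ and a direction $\ell\in U$, and put $b_k=\E[\psi_k^\ell\mid\cF_{k-1}]$. By \eqref{contract}, $|b_k|\ge3/4$ wherever $c_k\ne0$. Identity \eqref{shield} applies to $G^{[U]}$ at every recent time, so
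\[
\int G^{[U]}\sum_kc_k\dd m=\int G^{[U]}\sum_kc_k\Big(1-\frac{\psi_k^\ell}{b_k}\Big)\dd m .
\]
The last sum consists of martingale differences bounded by $C(\theta^W_k+\theta^{I^-}_k)$. Thus \eqref{mix} follows from \eqref{median} and the Cauchy--Schwarz inequality.

Taking $B=(\eps_W+\eps_{I^-})^{-1/4}$, we obtain
\[
\int\kappa_I\Phi_I\dd m\le\int\kappa_IA_I\dd m+C(\eps_W+\eps_{I^-})^{1/4}.
\]
The nodes $I$ with a given $W\ne\emptyset$ are disjoint subsets of the sibling of $W$. So by \eqref{median} the last term contributes $O(1)$ to \eqref{goal}. The constant term of $A_I$ contributes $O(1)$ too.

Finally fix $V\ne D$. Write $F=\sum_{\mathbf i}f_{\mathbf i}\prod_{\ell\in V}x^\ell_{i_\ell}$, where $\mathbf i\in[N]^V$ and $f_{\mathbf i}$ is a chaos in the other directions. Let $f_{\mathbf i,t}$ be the part of $f_{\mathbf i}$ with all times at most $t$. Put $w_k=\sum_{\mathbf i}\max_{t<k}|f_{\mathbf i,t}|^2$, summing over the $\mathbf i$ whose largest time is $k$. By the induction hypothesis and \eqref{moricz}, $\|w_k\|_5\lesssim\omega_k\lesssim|J_k|$. Since $P_V|F_{I,V}|^2\le\sum_{k\in I}w_k$, Jensen's inequality gives
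\[
\sum_I\kappa_I|I|\big(|I|^{-1}P_V|F_{I,V}|^2\big)^5\le\sum_k|J_k|\Big(\frac{w_k}{|J_k|}\Big)^5 .
\]
The right-hand side has integral $O(1)$. This proves \eqref{goal}.
\end{proof}

\subsection{Regular and irregular blocks}
In each leaf, \emph{mark} the first selected time, if there is one. Cut $\{1,\dots,n\}$ into \emph{blocks} just before each mark. A time $k$ is \emph{regular} if no bad time lies within distance $d$ of it. In that case $\{k\}$ is a block, which we call regular. All other times and blocks are \emph{irregular}.

For $h\ge0$, let $p_k$ be the probability that a bad time lies within distance $h$ of $k$. By \eqref{clock} and \eqref{bad}, $\sum_k\omega_kp_k\lesssim2^h\eta$. Since $\|\xi_k\|_{10}^2\lesssim\Lambda\omega_k$, H\"older's inequality gives
\begin{equation}\label{near}
\E\sum_{k:\ \operatorname{dist}(k,\,\mathrm{bad})\le h}|\xi_k|^2\lesssim\Lambda\sum_k\omega_kp_k^{4/5}\lesssim\Lambda(2^h\eta)^{4/5}.
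\end{equation}

\begin{lemma}\label{irregular}
$\displaystyle\E\sum_{\mathcal B\text{ irregular block}}O(\mathcal B)^2\lesssim\eta^{4/5}\Lambda$.
\end{lemma}

\begin{proof}
Let $k$ be the first time of an irregular block $\mathcal B$; it is an irregular time. Let $\mathcal J$ be the family of leaves that meet $\mathcal B$ and are stopped nodes or unselected atoms. Any other leaf is a marked atom. So
\[
O(\mathcal B)\le|\xi_k|+\sum_{I\in\mathcal J}O(I).
\]

Apart from at most two, the members of $\mathcal J$ contain no selected time and together fill an interval. This interval has at most two maximal dyadic subintervals $H$ of each length. A node strictly inside such an $H$ that is a right child is stopped, because its sibling has $\rho=0$. Hence $H$ contains at most two leaves of each length. With $\gamma=\sum_{\mathcal J}|I|$, it follows that $\sum_{\mathcal J}|I|^{4/9}\lesssim\gamma^{4/9}$. By H\"older's inequality,
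\[
\Big(\sum_{I\in\mathcal J}O(I)\Big)^2\lesssim\gamma^{4/5}\Big(\sum_{I\in\mathcal J}|I|^{-4}O(I)^{10}\Big)^{1/5}.
\]

Each leaf meets at most two blocks, so the numbers $\gamma$ add up to at most $2\beta$. Sum over $\mathcal B$ and take expectations, using H\"older's inequality again. The result follows from \eqref{bad}, Lemma \ref{leaves}, and \eqref{near} with $h=d$.
\end{proof}

The next lemma is the only place where the spread is used.

\begin{lemma}\label{regular}
If $T$ and $\Lambda$ are large in terms of $\eta$, then $\E\sum_{k\text{ regular}}|\xi'_k|^2\le\eta^2\Lambda$.
\end{lemma}

\begin{proof}
Consider an index of $\xi'_k$. One of its times is at most $k-d$. So some $t$ with $k-d<t<k$ is not among its times; take the largest such $t$. Let $V$ be the set of directions in which its time exceeds $t$. Then $\emptyset\ne V\ne D$. Sorting by $(t,V)$ splits $\xi_k'$ into $O(1)$ pieces. Let $f$ be one of them, rescaled to have mass $1$. It is supported in a box that follows $Q_t$ in the directions of $V$ and precedes $Q_t$ in the others.

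By Lemma \ref{large}, there is a weak $V$-gauge $g$ on this box with $|g|\ge\frac12\log\Lambda-C$ on $E=\{|f|^2\ge\sqrt\Lambda\,\Omega_f\}$. For each $\emptyset\neq U\subseteq V$, Lemma \ref{calc}(b) applies to $2^{-d}g^{[U]}$ and the $(D\setminus U)$-gauge for $E_t$ on $Q_t$. Lemma \ref{calc}(c) then gives $m(E\cap E_t)\lesssim e^{-cT}+\Lambda^{-c}$. Hence
\[
\int_{E_t}|f|^2\dd m\lesssim\sqrt\Lambda+\Lambda\,(e^{-cT}+\Lambda^{-c})^{1/2}.
\]
If $k$ is regular at $x$, then $x\in E_t$. It remains to multiply by the masses of the pieces and sum.
\end{proof}

\subsection{Proof of Proposition \ref{chain}}\label{ss:bilinear}
Fix $\vartheta$. Let $\tau_1<\tau_2<\cdots$ be the marks, with $\tau_0=1$, and with $\tau_i=n+1$ once the marks are exhausted. Whether $k$ is a mark depends only on $u_1,\dots,u_k$. So $\tau_i-1$ is a stopping time. Put
\[
\cG_i=\cF_{\tau_i-1},\quad \Delta_i=\sum_{\tau_i\le k<\tau_{i+1}}\xi_k,\quad H_i=\sum_{j\ge i}\Delta_j,\quad O_i=O([\tau_i,\tau_{i+1})).
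\]
Let $\ell$ be the direction in which the entry times of $F$ are attained. For $i\ge1$ put $\chi_i=1-\psi^\ell_{\tau_i}$, with $\chi_i=\xi_{\tau_i}=0$ if $\tau_i=n+1$. The functions $\chi_i,\Delta_i,O_i$ are $\cG_{i+1}$-measurable.

Identity \eqref{shield} applies to $\sum_{j>k}\xi_j$. Therefore, for $i\ge1$,
\[
\E[H_i\mid\cG_i]=\E\big[\xi_{\tau_i}+\chi_i(\Delta_i-\xi_{\tau_i})+\chi_iH_{i+1}\bigm|\cG_i\big].
\]
Iterating,
\[
|\E[H_i\mid\cG_i]|\le3\sum_{j\ge i}\E\big[\,|\chi_i\cdots\chi_{j-1}|\,O_j\bigm|\cG_i\big].
\]
The same holds for $F'$. Now $F\overline{F'}=\sum_i(\Delta_i\overline{\Delta'_i}+H_{i+1}\overline{\Delta'_i}+\Delta_i\overline{H'_{i+1}})$. After averaging in $\vartheta$, we obtain
\[
\Big|\int F\overline{F'}\dd m\Big|\le3\sum_{h\ge0}S_h,\qquad S_h=\E\sum_i\big(\pi_{i,h}O'_iO_{i+h}+\pi'_{i,h}O_iO'_{i+h}\big),
\]
where $\pi_{i,h}=\prod_{i<j<i+h}|\chi_j|$.

We estimate $S_h$ in two ways. By Lemmas \ref{irregular} and \ref{regular}, $\E\sum O_i^2\lesssim\Lambda$ and $\E\sum(O_i')^2\lesssim\eta^{4/5}\Lambda$. Apply the Cauchy--Schwarz inequality, grouping each product $\pi$ with the factor of index $i$. Then \eqref{contract} gives
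\[
S_h\lesssim4^{-h}\eta^{2/5}\Lambda .
\]

For the second estimate use $\pi_{i,h},\pi'_{i,h}\le2^h$. By Lemma \ref{regular}, the terms in which the block of $O'$ is regular contribute at most $C2^h\eta\Lambda$. In the other terms, the block of $O$ is either irregular or a regular time within distance $h+d$ of a bad time. So Lemma \ref{irregular} and \eqref{near} give
\[
S_h\lesssim2^h\eta\Lambda+2^h\eta^{2/5}(2^h\eta)^{2/5}\Lambda\lesssim4^h\eta^{4/5}\Lambda .
\]
Finally, $\sum_h\min(4^{-h}\eta^{2/5},4^h\eta^{4/5})\lesssim\eta^{3/5}$. \qed

\section{Proof of Theorem \ref{model}}\label{s:end}

Fix a small $\eta>0$, depending only on $d$. Let $L=\lceil\eta^{-2}\rceil$, and let $T$ be given by Proposition \ref{chain}. Suppose that $\Lambda$ is large enough for that proposition, and for Lemma \ref{good} with $\eps=\eta/15$ and $k=L+1$. We derive a contradiction.

Choose $m$ and a chaos $F$ of mass $1$ with $\|F\|_2^2=\Lambda$. The coefficient vector of $F$ is a top eigenvector of the Gram matrix of the monomials in $L^2(m)$. Hence
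\begin{equation}\label{eigen}
\int F\,\overline{F_S}\dd m=\Lambda\,\omega_F(S)\qquad\text{for all }S\subseteq[N]^d .
\end{equation}

Call a box \emph{good} if there is a $T$-singular set on it of measure at least $1-\eta$. Good boxes exist, by Lemma \ref{good}. Let $Q_1,\dots,Q_n$ be a chain of good boxes of maximal length. A box containing a good box is good, so we may assume that the sides partition $[N]$ in each direction.

Let $S$ be the set of indices of spread at least $d$. By \eqref{eigen} and Proposition \ref{chain},
\[
\Lambda\,\omega_F(S)\le C\eta^{3/5}\Lambda\,\omega_F(S)^{1/2},\qquad\text{so}\qquad\omega_F(S)\lesssim\eta^{6/5}.
\]

For a residue $r$ modulo $L$, cut the chain after each $k\equiv r$. Let $R_1,R_2,\dots$ be the hulls of the resulting groups, and let $S'$ be the complement of their union. An index outside $S$ belongs to $S'$ for fewer than $d$ residues. So we can choose $r$ with
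\[
\omega_F(S')\le C\eta^{6/5}+d/L\le\eta/30,
\]
provided that $\eta$ is small enough.

The $R_i$ form a chain, so the functions $F_{R_i}$ are orthogonal in $L^2(m)$. By \eqref{eigen},
\[
\sum_i\|F_{R_i}\|_2^2=\|F-F_{S'}\|_2^2\ge\Lambda\big(1-2\omega_F(S')\big)\ge(1-\eta/15)\Lambda .
\]
Thus $\|F_{R_i}\|_2^2\ge(1-\eta/15)\Lambda\,\omega_F(R_i)>0$ for some $i$. By Lemma \ref{good}, this $R_i$ contains a chain of $L+1$ good boxes. It contains at most $L$ of the $Q_k$, and replacing these by the new boxes produces a longer chain of good boxes. This contradicts maximality.

Hence $\Lambda$ is bounded by a constant depending only on $d$. Lemma \ref{moments}(a) now completes the induction. \qed

\end{document}
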